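\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title[Alternating and symmetric tame three-point covers]{Tame Three-Point Covers with Alternating and Symmetric Monodromy in All Degrees and Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $n\ge5$, we decide whether $S_n$ and $A_n$ are Galois groups of tame covers of the projective line in characteristic $p$ branched only over $0,1,\infty$. The group $S_n$ occurs exactly when $p\neq2$, and $A_n$ occurs exactly when $(p,n)\neq(5,5)$. The symmetric covers can be defined, with their Galois action, over $\F_p$, with the single exception of $S_6$ in characteristic $3$. The alternating covers can be defined over $\F_p$ for all $p$ as soon as $n\ge13$, and always over $\F_{p^2}$. This strengthens a theorem of Bell, Booher, Chen, and Liu, who obtained infinitely many $n$ for each $p\geq5$.
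\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tame Three-Point Covers}
Let $X=\bP^1_{\overline\F_p}-\{0,1,\infty\}$. Its tame fundamental group $\pi_1^t(X)$ is topologically generated by three inertia generators with product $1$ \cite[XIII, Cor.~2.12]{SGA1}. A finite group of order prime to $p$ is a quotient of $\pi_1^t(X)$ as soon as it has two generators. When $p$ divides the order, there is no comparable criterion. The good reduction theorems of Raynaud and Obus \cite{Ray,Obus} require cyclic Sylow $p$-subgroups, so they do not reach large symmetric or alternating groups.

We say that a finite group $G$ is \emph{realized over $\F_q$} if there is a geometrically connected $G$-Galois cover $Y\to\bP^1_{\F_q}$ which is tame and is unramified outside $\{0,1,\infty\}$. Thus the curve, the action of $G$, and each of the three branch points are defined over $\F_q$.

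\begin{question}
For which $p$ and $n$ are $S_n$ and $A_n$ quotients of $\pi_1^t(X)$? When are they realized over $\F_p$?
\end{question}

Bell, Booher, Chen, and Liu \cite{BBCL} proved that for each $p\ge5$ there are infinitely many $n$ with $S_n$ realized over $\F_p$, and infinitely many $n$ with $A_n$ realized over $\F_{p^2}$. Their covers are moduli spaces of elliptic curves, and the monodromy is computed from results on Markoff triples modulo a prime $\ell$ \cite{BGS,MP}. The transitivity statement they use is now known for all large $\ell$ by work of Chen \cite{Chen}, and a proof for all $\ell$ is announced in \cite{Mar}. These covers still require $p\ge5$ and have the special degrees $\ell(\ell\pm3)/4$. We answer the first question completely.

\begin{thmA}\label{thm:geom}
Let $p$ be a prime and let $n\ge5$.
\begin{enumerate}
\item $S_n$ is a quotient of $\pi_1^t(X)$ if and only if $p\ne2$.
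\item $A_n$ is a quotient of $\pi_1^t(X)$ if and only if $(p,n)\ne(5,5)$.
\end{enumerate}
\end{thmA}

The existence statements follow from a result over the prime field, in which the bound on $n$ does not depend on $p$.

\begin{thmA}\label{thm:arith}
Let $p$ be a prime and let $n\ge5$.
\begin{enumerate}
\item If $p$ is odd and $(p,n)\ne(3,6)$, then $S_n$ is realized over $\F_p$. The group $S_6$ is realized over $\F_9$ but not over $\F_3$.
\item If $n\ge13$, then $A_n$ is realized over $\F_p$.
\item If $n\le12$ and $(p,n)\ne(5,5)$, then $A_n$ is realized over $\F_{p^2}$.
\end{enumerate}
\end{thmA}

Part of this is classical. If $p\nmid 2n(n-1)$, a trinomial gives $S_n$ over $\F_p$, and passing to its quadratic subcover gives $A_n$ over $\F_{p^2}$; see \cite[\S\S4.4--4.5]{Serre} and \cite{Abh}. The work lies in the remaining characteristics, and above all in part (2), where we need a cover whose discriminant is a square in $\F_p$.

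Most of our covers have a single ramified point above $1$. For $p>n$ we compute the discriminants of several families of such covers. If none of them were a square modulo $p$, the Legendre symbol would satisfy many multiplicative relations. For even $n$ these relations are contradictory. For odd $n$ they force a certain cubic to have a root in $\F_p$, and this root gives the required cover. For $p\le n$ we use a freedom which is absent in characteristic $0$. Multiplying a function by a $p$th power does not change its logarithmic differential, so one configuration of zeros and poles supports covers of many degrees.

\begin{remark}\label{rmk:small}
Some lower bound on $n$ is needed in Theorem~\ref{thm:arith}(2). A group generated by three elements of order at most $3$ with product $1$ is solvable. Hence an $A_5$-cover, or a tame $A_6$-cover in characteristic $2$, has an inertia generator of order $5$. In a realization over $\F_p$ this generator is conjugate to its $p$th power. So $A_5$ is not realized over $\F_p$ for $p\equiv\pm2\bmod5$, and $A_6$ is not realized over $\F_2$. For $6\le n\le12$ we do not determine exactly when $\F_{p^2}$ can be replaced by $\F_p$.
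\end{remark}

\begin{remark}
Bouw and Wewers \cite{BW} construct tame alternating covers in which the number of branch points grows with $n$. The realizations over $\F_q(t)$ in \cite{BEF,EP} have very few ramified primes, but allow wild ramification or primes of large degree.

Several of our tools are borrowed. The power sum description \eqref{eq:power} underlies Belyi's second proof of his theorem \cite{Belyi}. The Pad\'e and fork covers of \S\ref{sec:large} are known in characteristic $0$; see Pakovich and Zvonkin \cite{PZ}. Related explicit constructions in characteristic $p$ appear in \cite{BZ}, and working modulo fourth powers in characteristic $2$ is central to Sugiyama and Yasuda's proof of Belyi's theorem there \cite{SY}. We use the classification of finite simple groups through \cite{Jones} and \cite{GM}.
\end{remark}

\subsection{Organization of the paper}
In \S\ref{sec:tools} we explain how to compute the ramification, monodromy, and discriminant of our covers. Theorem~\ref{thm:arith}(2) is proved for $p>n$ in \S\ref{sec:large}, for $7\le p\le n$ in \S\ref{sec:medium}, and for $p\le5$ in \S\ref{sec:small}. The symmetric groups and the small degrees are treated in \S\ref{sec:rest}.

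\subsection{Notation and Conventions}
Curves are smooth, projective, and geometrically connected, and $q$ is a power of $p$. The coordinate on the target line is $t$. When the source is a line, its coordinate is $x$, and $u=1/x$.

For a cover $f$ of degree $n$, the geometric monodromy group is $G_f\subset S_n$. The \emph{type} of $f$ is $(a_1,a_2,\dots\mid b_1,b_2,\dots)$, where the $a_i$ and $b_i$ are the orders of its geometric zeros and poles. An exponent in a type denotes repetition.

For odd $m>0$ put $m^*=(-1)^{(m-1)/2}m$, and let $\psi(m)$ be the Jacobi symbol $\left(\frac pm\right)$. For odd $p$, let $\chi$ be the Legendre symbol modulo $p$, so that $\psi(m)=\chi(m^*)$. The sign $\sim$ denotes equality up to a nonzero square.

\section{Covers with prescribed zeros and poles}\label{sec:tools}

\subsection{Ramification and monodromy}

\begin{lemma}\label{lem:ram}
Let $f$ be a nonconstant function on a curve of genus $g$, having at most $r$ distinct zeros and poles in total. Suppose that $f-1$ vanishes at distinct points $z_1,\dots,z_s$, with $s\geq1$, to orders $k_1,\dots,k_s$ prime to $p$, and that $\sum(k_i-1)=2g-2+r$. Then $f$ is a tame three-point cover with exactly $r$ zeros and poles, and it is unramified away from these and the $z_i$.
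\end{lemma}

\begin{proof}
The differential $df/f$ is nonzero and vanishes to order $k_i-1$ at $z_i$. Its poles are simple, and they are the zeros and poles of $f$ of order prime to $p$. As its degree is $2g-2$, it has exactly $r$ poles and no further zeros.
\end{proof}

\begin{defn}
Let $k>1$ be prime to $p$. A \emph{$k$-map} is a function $f$ on $\bP^1$ with at most $k+1$ zeros and poles, such that $f-1$ has a zero of order exactly $k$.
\end{defn}

By Lemma~\ref{lem:ram}, a $k$-map is a tame three-point cover whose inertia above $1$ is generated by a $k$-cycle. Placing the ramified point above $1$ at infinity, we can write it as
\begin{equation}\label{eq:prod}
f=\prod_{i=0}^k(x-x_i)^{m_i}=\prod_{i=0}^k(1-x_iu)^{m_i},\qquad \sum m_i=0.
\end{equation}
Conversely, suppose $p>k$ and put $s_h=\sum m_ix_i^h$. By Newton's identities, \eqref{eq:prod} is a $k$-map if
\begin{equation}\label{eq:power}
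s_1=\dots=s_{k-1}=0,\qquad s_k\ne0.
\end{equation}
If the $x_i$ are distinct and the $m_i$ are prime to $p$, the last condition follows from the others, by the Vandermonde determinant.

\begin{lemma}\label{lem:prim}
Let $f$ be a tame three-point cover with a single ramified point $z$ above $1$, of index $k$. Suppose that the orders of its zeros and poles have greatest common divisor $1$. If $f=g\circ h$ geometrically with $\deg g,\deg h>1$, then $h$ is totally ramified at $z$ and $\deg h$ is a proper divisor of $k$. In particular, $G_f$ is primitive if $k$ is prime.
\end{lemma}

\begin{proof}
If $g$ were unramified above $1$, it would be a power map, and $\deg g$ would divide all the orders. So $g$ has a ramified point above $1$. Every point of the fiber of $h$ over it is ramified for $f$, so this fiber is $\{z\}$.
\end{proof}

\begin{thm}[Jordan; Jones {\cite[Cor.~1.3]{Jones}}]\label{thm:jones}
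A primitive subgroup of $S_n$ contains $A_n$ if it contains a cycle of length $2$ or $3$, or a nontrivial cycle with at least three fixed points.
\end{thm}

Thus, in the setting of Lemma~\ref{lem:prim}, we have $G_f\supset A_n$ whenever $k\in\{2,3\}$ or $k$ is a prime with $k\le n-3$. The parity of the inertia generators then determines $G_f$. We use this without further comment.

\subsection{The sign of Frobenius}
Let $f$ be a tame three-point cover of degree $n$ over $\F_q$. If $G_f=S_n$, its Galois closure realizes $S_n$ over $\F_q$. If $G_f=A_n$, let $\eps(f)=\eps(1/f)$ be the sign of any lift of Frobenius to the arithmetic monodromy group. Then $A_n$ is realized over $\F_{q^2}$, and it is realized over $\F_q$ if $\eps(f)=1$.

When $q=p$ is odd, the discriminant of the function field over $\F_p(t)$ is, up to squares, $D(f)\,t^\alpha(1-t)^\beta$. Here $D(f)\in\F_p^\times$, and $\alpha,\beta\in\{0,1\}$ are the parities of inertia above $0$ and $1$. If $G_f=A_n$, then $\eps(f)=\chi(D(f))$.

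For a closed point $w$ above $0$, let $K_w$ be its residue field and $d_w$ its degree. Let $e_w$ and $c_w\in K_w$ be the order and leading coefficient of $f$ with respect to a uniformizer at $w$.

\begin{lemma}\label{lem:sign}
With this notation, the following hold.
\begin{enumerate}
\item If $G_f=A_n$ and all $e_w$ are odd, then $\eps(f)=\prod_w(-1)^{d_w-1}\bigl(\frac q{e_w}\bigr)^{d_w}$.
\item If $q=p$ is odd, then
\[
D(f)\sim\prod_{e_w\text{ odd}}\disc(K_w/\F_p)\,(e_w^*)^{d_w}\prod_{e_w\text{ even}}N_{K_w/\F_p}\bigl((-1)^{e_w/2-1}c_w\bigr).
\]
\item Suppose that $q=p$ is odd, that $f$ is the $k$-map \eqref{eq:prod}, and that $G_f=A_n$. Put $F=\prod_{m_i>0}(x-x_i)$. Let $\rho$ be the product of the $x_i-x_j$ over all pairs with $m_i>0>m_j$ and $m_i,m_j$ both even. Then
\[
D(f)\sim(-1)^{(n-\deg F)/2}\,\rho\,\disc(F)\prod_{m_i>0}m_i.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By tameness, the completion at $w$ is obtained from $K_w((t))$ by adjoining an $e_w$th root of $t/c_w$.

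For (1), choose the lift of Frobenius which fixes a compatible system of roots of $t$. The sheets belonging to $w$ form $d_w$ sets of odd size $e_w$, which are permuted cyclically. The return map on one of them has the form $j\mapsto q^{d_w}j+b$ on $\mathbb Z/e_w$. Its sign is $(q/e_w)^{d_w}$ by the Zolotarev--Frobenius lemma, and (1) follows.

Part (2) follows from $\disc(Z^e-A)=(-1)^{e(e-1)/2}e^e(-A)^{e-1}$ and the formula for discriminants in a tower.

For (3), we have $df/f=\kappa\,dx/\prod(x-x_j)$ with $\kappa\in\F_p^\times$, so $m_i\prod_{j\ne i}(x_i-x_j)=\kappa$. Up to squares in $\F_p(x_i)$, the leading coefficient at $x_i$ is therefore $\kappa m_i\prod(x_i-x_j)$, the product being over $j\neq i$ with $m_j$ even. The zeros of even order are the roots of a monic polynomial $F_0$ of even degree $2\nu$. Their contribution to (2) is
\[
(-1)^\nu\rho\,\disc(F_0)\prod_{F_0(x_i)=0}(-1)^{m_i/2}m_i .
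\]
Multiplying by the contribution of the other zeros gives (3).
\end{proof}

Since $\eps(f)=\eps(1/f)$, we may use the poles in place of the zeros when $G_f=A_n$. The next lemma is the standard passage from $S_n$ to $A_n$.

\begin{lemma}\label{lem:double}
Let $p$ be odd, and let $f$ be a tame three-point cover over $\F_p$ with $G_f=S_n$. Suppose that one inertia generator is an odd involution. Then $A_n$ is realized over $\F_{p^2}$. It is realized over $\F_p$ if the inertia generator above $\infty$ is odd and $\chi(D(f))=1$.
\end{lemma}

\begin{proof}
Let $Y$ be the Galois closure. Exactly two inertia generators are odd, so $Y/A_n$ is a projective line. The cover $Y\to Y/A_n$ is unramified over the branch point belonging to the involution. It is thus branched at most at one rational point and at the two points above the branch point with even inertia. These two points are rational over $\F_{p^2}$. Under the last hypothesis, $Y/A_n$ is $y^2=t$ or $y^2=1-t$, and they are rational over $\F_p$.
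\end{proof}

\subsection{Three small families}

\begin{lemma}\label{lem:tri}
Let $n=a+b$ with $a,b$ positive and coprime, and suppose $p\nmid 2abn$. Then $S_n$ is realized over $\F_p$ and $A_n$ over $\F_{p^2}$. Moreover $A_n$ is realized over $\F_p$ if $n$ is odd and $\psi(n)=1$, or if $n$ is even and $\psi(ab)=1$.
\end{lemma}

\begin{proof}
A constant multiple $f$ of $x^a(1-x)^b$ is a $2$-map. Apply Lemmas~\ref{lem:sign}(2) and~\ref{lem:double} to $1/f$ if $n$ is odd, and to $f$ if $n$ is even.
\end{proof}

If $n$ is odd and $p\nmid 2n$, one of $a=1$ and $a=2$ satisfies the hypothesis.

\begin{lemma}\label{lem:three}
Let $p\ge5$, and let $m_0,\dots,m_3$ be integers prime to $p$ with sum $0$. Suppose that their product is a square in $\F_q$, and that $p$ divides at most one of $m_0+m_1$, $m_0+m_2$, $m_0+m_3$. Then there is a $3$-map \eqref{eq:prod} with all $x_i\in\F_q$.
\end{lemma}

\begin{proof}
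Put $x_0=0$. On the plane $s_1=0$, the quadratic form $s_2$ has determinant $-m_0m_1m_2m_3$ up to squares, so it has two isotropic lines over $\F_q$. Suppose that the $x_i$ are not distinct on such a line. By the Vandermonde determinant, the exponents at each point then add up to $0$ modulo $p$. So the $x_i$ coincide in two pairs, each with exponent sum divisible by $p$. This happens for at most one of the lines.
\end{proof}

Finally, let $p\ge7$. Suppose that $x_1,x_2,x_3\in\F_p^\times$ have distinct squares and that $\mu_1,\mu_2,\mu_3\in\F_p^\times$ satisfy
\begin{equation}\label{eq:sym}
\textstyle\sum\mu_ix_i=\sum\mu_ix_i^3=0.
\end{equation}
Give the six points $\pm x_i$ any integer exponents which are congruent to $\pm\mu_i$ and have sum $0$. By \eqref{eq:power}, the result is a $5$-map over $\F_p$. We call it a \emph{paired} $5$-map. For given $x_i$, the $\mu_i$ exist and are unique up to a common scalar, since the vectors $(x_i,x_i^3)$ are pairwise independent.

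\section{Alternating groups for \texorpdfstring{$p>n$}{p>n}}\label{sec:large}

\begin{prop}\label{prop:large}
If $p>n\ge13$, then $A_n$ is realized over $\F_p$.
\end{prop}

We assume $p>n\ge13$ throughout this section.

\subsection{Pad\'e covers}
For integers $a,j\geq1$ and $i\ge0$ and a number $N\in\frac1a\mathbb Z$, put $k=i+j+1$, $N'=i+j-N$, and
\[
P=\sum_{l=0}^i\binom N{i-l}\binom{N'}lx^l,\qquad Q=\sum_{l=0}^j\binom Nl\binom{N'}{j-l}x^l,\qquad f=x^{a(N-i)}\frac{P^a}{Q^a}.
\]
We use two kinds of parameters. In both, $b$ and $c$ are positive and prime to $a$.
\begin{itemize}
\item \emph{First kind:} $n=ai+b=aj+c$ and $N=n/a$.
\item \emph{Second kind:} $n=aj=ai+b+c$ and $N=(n-c)/a$, with $a\ge2$ and $b\ne c$.
\end{itemize}

\begin{lemma}\label{lem:pade}
If $k<n$, then $f$ is a $k$-map over $\F_p$ with $G_f$ primitive. Its type is $(a^i,b\mid a^j,c)$ for the first kind and $(a^i,b,c\mid a^j)$ for the second.
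\end{lemma}

\begin{proof}
For $0\le h<k$, the integer $a(N-h)$ is nonzero and has absolute value at most $n$. So $\binom Nk$ is a $p$-adic unit, as is $P(1)=Q(1)=\binom{i+j}i$. In characteristic $0$, take the divided difference of $s\mapsto x^s=\sum_h\binom sh(x-1)^h$ at the $k+1$ nodes $0,\dots,j,N-i,\dots,N$. It equals $(x-1)^k/k!+\cdots$. Writing it as a sum over the nodes and multiplying by $\prod_{h<k}(h-N)$ gives $(-1)^j(Q-x^{N-i}P)$. Hence
\[
x^{N-i}P-Q=\pm\tbinom Nk(x-1)^k+\cdots .
\]
So $f-1$ has order exactly $k$ at $x=1$ modulo $p$. Lemma~\ref{lem:ram} shows that no zeros or poles collide, which gives the type.

Suppose $f=g\circ h$ as in Lemma~\ref{lem:prim}, and let $d=\deg h$. The ramification of $h$ away from $x=1$ totals $d-1$ and occurs at zeros and poles of $f$. Call the roots of $PQ$ \emph{ordinary}. A fiber of $h$ consisting of ordinary points has equal indices, so it contributes $0$ or at least $d/2$. If a fiber contains an ordinary point and also $0$ or $\infty$, then $g$ is unramified at its image, because $a$ is prime to $bc$. Along such a fiber $h$ has the same indices as $f$.

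First suppose that $0$ and $\infty$ share a fiber, with $s$ ordinary points. Then $f$ is of the second kind. This fiber contributes $d-2-s$, so $s+1\ge d/2$. If $s=0$, then $d=2$ and $b=c$. If $s>0$, then $d=b+c+as$ forces $b=c=1$. Both are excluded.

Now suppose that they lie in different fibers. If one of them is alone in its fiber, $h$ has no further ramification. The fiber of the other then shows that $a=1$ and $\min(b,c)=1$, so $k\ge n$. Hence both fibers contain ordinary points. If $a=1$, then $g$ is branched only over $1$, which is impossible. If $a\ge2$, the two fibers contribute $2(d-1)-(2d-b-c)/a\le d-1$. This forces $a=2$ and $b=c=1$, so again $k=n$.
\end{proof}

Except in \S\ref{ss:two}, all the Pad\'e covers below have $k\le n-3$ and even inertia generators. They therefore have $G_f=A_n$ by Theorem~\ref{thm:jones}.

If $a=2$, the leading coefficient of $f$ at a root $\xi$ of $P$ is $\xi$ times a square. So Lemma~\ref{lem:sign}(2) gives
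\begin{equation}\label{eq:atwo}
D(f)\sim(-1)^i\,b^*\binom Ni\binom{N'}i .
\end{equation}
For odd $a$ we usually compute with the poles. As a binary form, $Q$ is a linear transform of the Jacobi polynomial $P_j^{(N'-j,N-j)}$. The Stieltjes--Hilbert formula for the discriminant \cite[Theorem~6.71]{Sz}, read modulo squares, states that
\begin{equation}\label{eq:jacobi}
\disc Q\sim\prod_{l=1}^jl^{\,l}\,\bigl((N-j+l)(i+l-N)\bigr)^{l-1}(i+l)^{j-l}.
\end{equation}

\subsection{The Case \texorpdfstring{$n\equiv2\bmod4$}{n=2 mod 4}}\label{ss:two}
Take the covers of the second kind with $a=2$ and $(b,c)=(1,3),(3,5),(1,5)$. They have $k=n+1-(b+c)/2<n$. A power of the inertia generator above $0$ is a $3$-cycle or a $5$-cycle, and the generator above $\infty$ is an odd involution. So $G_f=S_n$. By \eqref{eq:atwo}, $D(f)\sim\prod_{h=0}^i(b+2h)(c+2h)$. Up to squares, the three values are
\[
n-1,\qquad 3(n-3),\qquad 3(n-1)(n-3).
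\]
Their product is a square, so one of them is a square modulo $p$. Lemma~\ref{lem:double} finishes this case.

\subsection{The Case \texorpdfstring{$n\equiv0\bmod4$}{n=0 mod 4}}
Suppose that $A_n$ is not realized over $\F_p$, so that $\chi(D(f))=-1$ whenever $G_f=A_n$. The covers of the second kind with $a=2$ and $i=0$ give
\begin{equation}\label{eq:refl}
\chi\bigl(c(c-n)\bigr)=-1
\end{equation}
for all odd $c$ with $0<c<n$.

\subsubsection*{Suppose $3\nmid n$}
Consider covers of the first kind with $a=3$ and $i,j$ odd. Put $\theta(v)=3v(3v-n)$. By \eqref{eq:jacobi}, $D(f)$ is $\theta(i+2)\theta(i+4)\cdots\theta(i+j-1)$ times a factor independent of $i$. As $n\ge16$, we can choose odd $i,j$ with $3\le i,j<n/3$ and $i+j=n/2$. Comparing $(i,j)$ with $(i-2,j)$ and using \eqref{eq:refl} gives
\begin{equation}\label{eq:theta}
\chi\bigl(3(n/2-1)(n/2-3)\bigr)=\chi(\theta(i+j-1))=\chi(\theta(i))=-1.
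\end{equation}

Next we use the fork covers of \cite{PZ}. Let $a,b$ be coprime odd positive integers with sum $n/2$. Put $c=-n/2$ and $(\alpha,\beta,\gamma)=(b-c,c-a,a-b)$, and let
\[
f=\bigl((x-\alpha)^2+\beta\gamma\bigr)^a\bigl((x-\beta)^2+\gamma\alpha\bigr)^b\bigl((x-\gamma)^2+\alpha\beta\bigr)^c .
\]
Its power sums are $s_1=\dots=s_4=0$ and $s_5=72abc\alpha\beta\gamma$, which is nonzero modulo $p$. So $f$ is a $5$-map with $G_f=A_n$. The zeros give $D(f)\sim\alpha\beta=-(n-a)(n-b)$. By \eqref{eq:refl} we conclude that $\chi(-ab)=-1$. Multiplying the cases $a=1$ and $a=3$ contradicts \eqref{eq:theta}.

\subsubsection*{Suppose $3\mid n$}
Consider covers of the second kind with $a=3$, $j=n/3$, and $i$ even. Here $D(f)\sim\disc Q$. For $i=0$, \eqref{eq:jacobi} gives $D(f)\sim c(c-n)$, because $4\mid j$. So \eqref{eq:refl} also holds whenever $3\nmid c$. With $\delta=-\chi(-1)$, it follows that for $0<c<M$,
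\begin{equation}\label{eq:refl2}
\chi(M-c)=\delta\chi(c)\quad\text{if $M\in\{n,n/3\}$ and $2\nmid c$, or if $M=n/2$ and $3\nmid c$.}
\end{equation}

Now fix $c=1$, and let $v$ be odd with $1\leq v\le j-3$. By \eqref{eq:jacobi}, the discriminants for $i=v-1$ and $i=v+1$ differ by the factor $v(v+j)\,m(m-n)$, where $m=3v+4<n$. Hence $\chi(v(v+j))=-1$.

Let $e=5$ if $j\equiv1\bmod3$, in which case $j\ge16$, and let $e=1$ otherwise. Then $v=j/2+e$ is odd and at most $j-3$, and $3\nmid e(j-e)$. Four applications of \eqref{eq:refl2} lead through
\[
v+j=n/2+e,\qquad n/2-e,\qquad e,\qquad j-e,\qquad j/2+e=v .
\]
So $\chi(v+j)=\chi(v)$, a contradiction.

\subsection{The Case of Odd \texorpdfstring{$n$}{n}}
Again suppose that $A_n$ is not realized over $\F_p$. Then $\psi(n)=-1$ by Lemma~\ref{lem:tri}. Take covers of the first kind with $j=2$ and $i<n/2$ even. By \eqref{eq:jacobi} and \eqref{eq:atwo},
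\[
D(f)\sim\begin{cases}n^*(i+1)(n-2a)(n-(i+2)a)&\text{if $a$ is odd,}\\ n^*(n-2)(n-4)(n-2i-2)(n-2i-4)&\text{if }a=2.\end{cases}
\]
In each case $D(f)/n^*$ must be a square. Taking $a=1$ and $v=i+1$, and using the symmetry $v\leftrightarrow n-1-v$, we get
\begin{equation}\label{eq:oddone}
\chi\bigl(v(n-1-v)\bigr)=\chi(n-2)\qquad(v\text{ odd},\ 0<v<n-1).
\end{equation}
The same holds with $\psi$ in place of $\chi$, since the two arguments are congruent modulo $4$. Combining the case $v=3$ with $a=2$ and $i=2,4$ gives
\begin{equation}\label{eq:oddtwo}
\chi\bigl(3(n-6)(n-8)\bigr)=\chi\bigl(3(n-10)(n-12)\bigr)=1.
\end{equation}

We claim that $\psi(n-2)=1$. If $n\equiv3\bmod4$, take $v=(n-1)/2$ in \eqref{eq:oddone}.

Suppose $n\equiv1\bmod4$ and $3\nmid n$. The covers with $i=2$ and $a=(n-3)/2$ or $a=3$ show that $6-n$ and $3(n-6)(n-12)$ are squares. So are $3(n-10)(n-12)$, by \eqref{eq:oddtwo}, and $(n-10)(n-2)$, by \eqref{eq:oddone} with $v=9$. The product of these four numbers shows that $2-n=(n-2)^*$ is a square.

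Suppose $n\equiv1\bmod4$, $3\mid n$, and $\psi(n-2)=-1$. Let $m\le n/3+2$ be positive and prime to $6$. The cover of the second kind of type $(3,m,n-3-m\mid3^{n/3})$ has rational zeros of odd order, so $\psi(3m(n-3-m))=-1$. By \eqref{eq:oddone} with $v=m+2$, we get $\psi(m)\psi(m+2)=\psi(3)$. Define a completely multiplicative function on odd positive integers by $\phi(v)=\psi(3)^{(v-1)/2}\psi(v)$. Then $\phi(3)=1$, and $\phi(m)=\phi(m+2)$ for $m$ as above. For odd $v$ with $1<v\le n/3$, it follows that $\phi(v)=\phi(v')$, where $v'<v$ is the integer among $v/3$, $(v+2)/3$, $(v+4)/3$. By induction $\phi(n/3)=1$. Thus $\psi(n)=\phi(n)=1$, a contradiction. This proves the claim.

Now consider \eqref{eq:sym} with $(\mu_1,\mu_2,\mu_3)=(a,b,c)=(1,3,n-4)$. Eliminating $x_3$ leaves the binary cubic
\[
(ax_1+bx_2)^3-c^2(ax_1^3+bx_2^3).
\]
Its discriminant is
\[
27a^2b^2c^4\,n(n-2a)(n-2b)(n-2c)\ \sim\ n^*(n-2)^*\cdot3(n-6)(n-8).
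\]
By the claim and \eqref{eq:oddtwo}, this is a nonsquare. So the cubic has a linear factor over $\F_p$, and \eqref{eq:sym} has a nonzero solution over $\F_p$. If the points $\pm x_i$ were not distinct, the Vandermonde determinant would show that $p$ divides a nonempty signed sum of some of $1,3,n-4$. This is impossible for $p>n\geq13$.

We obtain a paired $5$-map of type $(1,3,n-4\mid1,3,n-4)$ with rational zeros. It has $G_f=A_n$, and $\eps(f)=\psi(3(n-4))=\psi(n-2)=1$ by \eqref{eq:oddone}. This contradiction proves Proposition~\ref{prop:large}. \qed

\section{Alternating groups for \texorpdfstring{$7\le p\le n$}{7<=p<=n}}\label{sec:medium}

\begin{prop}\label{prop:medium}
If $7\le p\le n$ and $n\ge13$, then $A_n$ is realized over $\F_p$.
\end{prop}

In each of four cases we construct a $3$-map or a $5$-map with $G_f=A_n$ and $\eps(f)=1$. Note that two positive integers with sum $p$ are coprime.

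\subsection{Even \texorpdfstring{$n$}{n} prime to \texorpdfstring{$p$}{p}}
Let $T$ be the set of integers $a$ with $0<a<n$ and $\chi((-1)^{n/2-1}a(n-a))=1$. It suffices to find coprime $a,c\in T$ which are not both congruent to $n/2$ modulo $p$. Indeed, Lemma~\ref{lem:three} then gives a $3$-map of type $(a,n-a\mid c,n-c)$. We may assume that $a$ is odd, and then $\eps(f)=\psi(a(n-a))=1$.

As $a$ runs over $\F_p-\{0,n\}$, the ratio $(n-a)/a$ runs over $\F_p-\{0,-1\}$. So $T$ meets at least $(p-3)/2\ge2$ residue classes. If $n>2p$, take $a\in T$ with $a<p$ and $2a\not\equiv n$, and put $c=a+p$.

Otherwise $n=p+l$ with $l$ odd and $0<l<p$, and $p\ge11$. If some $a\in T$ is less than $l$, then $c=a+p$ works again. So assume that $T\subset\{l+1,\dots,p-1\}$. We are also done if $T$ contains two consecutive integers. If it does not, then $p-1-l\ge2|T|-1\ge p-4$, so $l\in\{1,3\}$.

If $l=3$, then $T=\{4,6,\dots,p-1\}$. But $8(n-8)\equiv4\cdot5(n-5)$, so $5\in T$, a contradiction.

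If $l=1$, then $T$ is defined by $\chi(a(a-1))=1$, and so it contains one of $2,3,4$. If $2\in T$, then $9\in T$. If $3\in T$, then $T$ has an element prime to $3$, since $|T|>(p-1)/3$. If $4\in T$ and $2\notin T$, then $p-1\notin T$. So $T$ has at most $(p-5)/2$ even elements, and hence an odd one. In each case we have found $a$ and $c$.

\subsection{Even \texorpdfstring{$n$}{n} divisible by \texorpdfstring{$p$}{p}}\label{ss:evendiv}
Lemma~\ref{lem:three} gives a $3$-map of type $(1,n-1\mid2,n-2)$, with sign $\chi(-1)^{n/2}$. This construction is also valid for $p=5$. It remains to treat $n\equiv2\bmod4$ and $p\equiv3\bmod4$.

As $(x_1,x_2,x_3)$ runs over the orderings of $1,2,3$, the number $(x_1^2-x_2^2)(x_1^2-x_3^2)$ takes the values $24,-15,40$, whose product is $-120^2$. Choose an ordering for which it is a nonsquare. Take a paired $5$-map with zeros at $\pm x_1$ whose orders are even with sum $n$. Give it poles at $\pm x_2$ whose orders have sum $p$, and poles at $\pm x_3$ whose orders have sum $n-p$. The required congruences can be met because $2p\mid n$. Exactly one pole in each pair has even order. So Lemma~\ref{lem:sign}(3) gives
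\[
D(f)\sim-\mu_1^2(x_1^2-x_2^2)(x_1^2-x_3^2)\sim1 .
\]

\subsection{Odd \texorpdfstring{$n$}{n} prime to \texorpdfstring{$p$}{p}}
By Lemma~\ref{lem:tri} we may assume $\psi(n)=-1$. Scale the $\mu_i$ in \eqref{eq:sym} so that $\mu_1=n$. Take the paired $5$-map with exponents $\pm(n-p)$ at $\pm x_1$, with zeros at $\pm x_2$ whose orders have sum $p$, and with poles at $\pm x_3$ whose orders have sum $p$. It has degree $n$, and $D(f)\sim n^*\rho$ by Lemma~\ref{lem:sign}(3). We must choose the $x_i$ so that $\rho$ is a nonsquare.

Let $x_1=1$. For $i=2,3$, let $w_i\in\{\pm x_i\}$ be the point with even exponent, and put $W_i=(1-w_i)/(1+w_i)$. Then
\[
\rho=2(1-w_3)(w_2+1)(w_2-w_3)\sim1-W_2/W_3 .
\]
Changing the sign of $w_i$ inverts $W_i$. Consider the set
\[
\Sigma=\{s\in\F_p:\chi(-s)=1,\ \chi(1-s)=-1\}.
\]
It is stable under inversion. It has $(p-\chi(-1))/4$ elements, this being the number of quadratic residues followed by a nonresidue. For $p\ge11$ we can therefore choose $s,s'\in\Sigma$ with $s'\ne s^{\pm1}$. As $ss'$ is a square, there are $X_2,X_3\in\F_p^\times$ with $X_2/X_3=s$ and $X_2X_3=s'$. They satisfy $X_i\ne\pm1$ and $X_2\ne X_3^{\pm1}$. So $x_1=1$ and $x_i=(1-X_i)/(1+X_i)$ are nonzero and have distinct squares. Whatever the signs of the $w_i$, we have $W_2/W_3\in\Sigma$, and $\rho$ is a nonsquare.

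For $p=7$ and $n\ge15$, take $(x_1,x_2,x_3)=(2,1,3)$ and choose the poles as above. Give the zeros at $\pm x_2$ even orders with sum $14$, and give $x_1$ order $n-14$. Again $D(f)\sim n^*\rho$, and now $\rho=24$ is a nonsquare.

For $p=7$ and $n=13$, take $f=x^{11}(3x^2+2x+1)/(x^2+2x+3)$. Then $f-1$ has order $5$ at $x=1$. The denominator is irreducible, so $\eps(f)=-\psi(11)=1$.

\subsection{Odd \texorpdfstring{$n$}{n} divisible by \texorpdfstring{$p$}{p}}\label{ss:odddiv}
Let $a,b,c$ be positive integers with sum $n$ and greatest common divisor $1$, which are nonzero and distinct modulo $p$. Then $(x_1,x_2,x_3)=(b-c,c-a,a-b)$ solves \eqref{eq:sym} for $(\mu_i)=(a,b,c)$. The points $\pm x_i$ are distinct, because $x_1+x_2=-x_3$ and $x_1-x_2=-3c$, and similarly for the other pairs. We get a paired $5$-map of type $(a,b,c\mid a,b,c)$. If $a,b,c$ are odd, its sign is $\chi((-1)^{(n-3)/2}abc)$.

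If $n\ge3p$ and $p\ge11$, take $c=1$, and let $a$ run over the odd integers in $(0,2p)$. The admissible values of $b/a$ are all elements of $\F_p^\times$ other than $\pm1,-2,-1/2$. Both signs therefore occur. If $p=7$, then $n\geq21$, and the triples $(1,9,n-10)$ and $(3,5,n-8)$ give opposite signs.

Finally let $n=p$. If $p\equiv1\bmod4$, take $(1,b,p-1-b)$ with $b=3,5,9$. Then $abc\equiv-12,-30,-90$. The product of these is $-180^2$, so one of them is a square. If $p\equiv3\bmod4$, then $p\ge19$. The triples $(\frac{p-5}2,\frac{p-1}2,3)$ and $(\frac{p-5}2,\frac{p+3}2,1)$ have products $\pm15/4$, so they give opposite signs. This proves Proposition~\ref{prop:medium}. \qed

\section{Alternating groups in small characteristic}\label{sec:small}

\begin{prop}\label{prop:small}
If $p\le5$ and $n\ge13$, then $A_n$ is realized over $\F_p$.
\end{prop}

Here we need ramification indices above $1$ which exceed $p$, so \eqref{eq:power} no longer suffices. We check tameness by expanding $f$ directly. Signs are computed by Lemma~\ref{lem:sign}(1) when the zeros or the poles all have odd order, and by Lemma~\ref{lem:sign}(3) otherwise.

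\subsection{Characteristic 5}
If $10\mid n$, use the $3$-map of \S\ref{ss:evendiv}. If $n$ is even and prime to $5$, and $n\ne14,18$, use Lemma~\ref{lem:tri}, with $a=n/2-5$ when $4\mid n$ and $a=n/2-10$ otherwise. Then $a\equiv b\bmod5$, so $\psi(ab)=1$.

For the other degrees, let $Q=x^2+2$ and $C=x^3+3x^2+4x+1$. Both are irreducible, and $(x-1)(x-2)C=x^3Q+2$. Consider
\begin{equation}\label{eq:seven}
f=C^a(x-1)^{b_1}(x-2)^{b_2}x^cQ^d,\qquad3a+b_1+b_2+c+2d=0,
\end{equation}
where $b_1\equiv b_2\equiv-d\equiv a\not\equiv0\bmod5$ and $b_1+2b_2\equiv13a\bmod25$. Then $f=g^ah^5$, with
\[
g=1+\frac2{x^3Q}=1+2u^5+u^7+\cdots,\qquad h=1-2au+\cdots .
\]
Hence $f=1+au^7+\cdots$ is a $7$-map. The following table covers the remaining degrees. In the second row, $b$ is the least positive residue of $16-n$ modulo $25$, which is less than $n-3$.
\[
\begin{array}{l|ccccc|c}
n&a&b_1&b_2&c&d&\eps(f)\\\hline
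3\bmod10&3&3&-7&n-12&(7-n)/2&\psi(n-12)\\
5\bmod10&1&n-3-b&b&2-n&-1&-\psi(n-2)\\
7\bmod20&2&2&-13&n-8&(13-n)/2&-\psi(13)\\
17\bmod20&2&-3&2&n-8&(3-n)/2&-\psi(3)\\
14&1&-9&11&-3&-1&\psi(11)\\
18&-4&6&-4&12&-1&\chi(72\cdot8)
\end{array}
\]
In every row $G_f=A_n$ and the last entry equals $1$.

\subsection{Characteristic 3}\label{ss:three}
Here $\psi(m)=1$ exactly when $m\equiv\pm1\bmod12$. If $n\equiv\pm2\bmod12$, use Lemma~\ref{lem:tri} with $a=n/2-6$.

Next consider
\[
f=x^a(x^2+1)^b(x-1)^c(x^2+x-1)^d,\qquad a+2b+c+2d=0,
\]
where $b\equiv-d\not\equiv0\bmod3$ and $c\equiv4d\bmod9$. Both quadratics are irreducible. We have $f=g^dh^3$, with $g=1+1/(x^3+x)=1+u^3-u^5+\cdots$ and $h=1-du+\cdots$. So $f=1-du^5+\cdots$ is a $5$-map. Each of the following choices has $G_f=A_n$ and $\eps(f)=1$.
\[
\begin{array}{c|cccc|c}
n\bmod12&a&b&c&d&\eps(f)\\\hline
0&n-5&(2-n)/2&5&-1&\psi(5)\psi(n-5)\\
5&n-10&(7-n)/2&-7&5&-\psi(n-10)\\
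6&n-14&(2-n)/2&14&-1&\chi(2\cdot14(n-14))\\
7&n-2&(5-n)/2&-5&1&-\psi(n-2)\\
8&15-n&n/2&-13&-1&-\psi(13)\psi(n-15)
\end{array}
\]

For the classes $3,4,9\bmod12$, let $Q=x^2-x-1$ and $C=x^3+x^2-1$. Both are irreducible, and $(x^2-1)QC=x^7+x^4-x-1$. Consider
\[
f=C^a(x-1)^{b_1}(x+1)^{b_2}x^cQ^d,\qquad3a+b_1+b_2+c+2d=0,
\]
where $b_1\equiv a\not\equiv0\bmod3$, and $b_1+b_2\equiv2a$ and $d\equiv b_1+3a$ modulo $9$. Then $f=g^ah^3$ with $g=(1+u-u^2)^3-u^7$. Writing $s=(b_1-a)/3$, we have
\[
h\equiv(1-u)^s(1+u)^{-s}(1-u-u^2)^{s+a}\equiv(1+u-u^2)^{-a}\pmod{u^3}.
\]
Hence $f=1-au^7+\cdots$ is a $7$-map.

If $n\equiv4\bmod12$, take $a=1$ and $b_1=n-3$, and choose $b_2,d\in\{-2,-5,-8\}$ satisfying the congruences. Then $c<0$: this is clear for $n\ge28$, and $b_2=d=-2$ for $n=16$. The sign is $\psi(n-3)=1$.

If $n\equiv3$ or $9\bmod12$, take $a=-1$ or $-5$ respectively. Let $d$ be the least positive residue of $n-5a$ modulo $9$, let $b_2=n-2d$, and choose $b_1\equiv d-3a\bmod9$ with $-9<b_1<0$. Then $b_2>0>c$: this is clear for $n\ge27$, and $(d,b_1)=(2,-4),(1,-2)$ for $n=15,21$. Also $\gcd(a,d)=1$. Since $a$ is odd and $b_1\equiv c\bmod2$, the product $\rho$ is either empty or equal to $Q(0)Q(1)=1$. As $\disc Q=-1$ and $b_2\equiv a\bmod3$, we get $D(f)\sim(-1)^{(n-1)/2}a=1$.

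\subsection{Characteristic 2}\label{ss:chartwo}
Here $\psi(m)=1$ exactly when $m\equiv\pm1\bmod8$. Every tame cover has $G_f\subset A_n$. Put $Q=x^2+x+1$, $P_1=x^3+x+1$, and $P_2=x^3+x^2+1$, and let $\omega$ be a root of $Q$.

\subsubsection*{The case $n\equiv\pm1\bmod8$}
Let $a,b,c$ be odd and congruent modulo $4$, with $2a+b+c=0$. Then
\begin{equation}\label{eq:f4}
f=Q^ax^b(x+1)^c=1+u^3+O(u^4)
\end{equation}
is a $3$-map. We obtain the type $(a,a,n-2a\mid n)$ whenever $0<a<n/2$ and $a\equiv-n\bmod4$. If $a$ is prime to $n$, then $G_f=A_n$ and $\eps(f)=\psi(n)=1$. For $n\equiv7\bmod8$, take $a=1$. For $n\equiv1\bmod8$, take $a=3$ if $3\nmid n$. Otherwise $n\ge33$, and we take one of $n/3\pm4$ which is prime to $3$.

\subsubsection*{The case $n\equiv4\bmod8$}
Since $((1+u)(1+u+u^3))^3\equiv1+u^2+u^3+u^7\bmod u^8$, the function
\begin{equation}\label{eq:four}
f=\frac{x^{n-3}P_1}{(x+1)^{n-9}P_2^3}=1+u^7+\cdots
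\end{equation}
is a $7$-map. Its sign is $\psi(n-3)=1$.

\subsubsection*{The case $n\equiv0,\pm2\bmod8$}
On the elliptic curve $y^2+y=x^3+x$, with origin $O$, let
\[
g_1=\frac y{y+1},\qquad g_2=\frac{y+x}{y+x+1},\qquad g_3=\frac x{x+1}.
\]
Their divisors are supported on $(0,0),(1,0),(1,1),(0,1)$, with multiplicities $(1,2,-2,-1)$, $(2,-1,1,-2)$, and $(1,-1,-1,1)$. We have
\[
g_1g_2=1+\frac1{x^2+y+x+1},\qquad g_3^2=1+\frac1{x^2+1},
\]
so $g_1g_2g_3^2-1$ has order $5$ at $O$. The functions $g_1^2,g_2^2,g_3^4$ equal $1$ to order at least $6$ there. By Lemma~\ref{lem:ram}, for $a,b$ odd,
\begin{equation}\label{eq:ell}
f=g_1^ag_2^bg_3^{\pm2}
\end{equation}
is a tame three-point cover with a $5$-cycle above $1$.

Let $m$ be odd, with $0<m<n-4$ and $m\equiv2n-2\bmod5$. Take $a=(2n-2-m)/5$, $b=n-3a$, and the exponent $-2$. Then $f$ has type $(m,n-m\mid m+4,n-m-4)$, so $G_f=A_n$ and $\eps(f)=\psi(m(n-m))$. If $8\mid n$, this sign is $1$, and there is a suitable $m\le9$. If $n\equiv2\bmod4$, the sign is $1$ provided $m\equiv n/2\bmod4$. There is such an $m\le19$, which suffices for $n\ge26$. For $n=18$ and $22$, take $m=9$ and $7$.

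For $n=14$, take $f=(x^2+x)^7/P_1^3$, of type $(7,7\mid3^3,5)$. It is a fourth power times
\[
\frac{P_1}{x^2+x}=\omega+\frac{(x+\omega)^3}{x^2+x},
\]
and $f(\omega)=1$. So $f-1$ has order $3$ at $\omega$ and at $\omega^2$, and Lemma~\ref{lem:ram} applies. The group $G_f$ contains a $5$-cycle, which excludes blocks of size $2$. It is generated by elements of odd order, which excludes blocks of size $7$. Hence $G_f=A_{14}$, and $\eps(f)=\psi(7)^2=1$.

\subsubsection*{The case $n\equiv\pm3\bmod8$}
Let $\theta$ be a root of $P_2$, and let
\[
g_0=x(x+1)P_1Q^3=x^{11}+x^6+x^4+x^3+x^2+x .
\]
Its derivative is $Q^2P_2^2$, and its second Hasse derivative $x^9+x^4+x+1$ vanishes at $\theta$. So $g_0-g_0(\theta)$ has order exactly $3$ at $\theta$. Consider
\[
f=x^{m_0}(x+1)^{m_1}P_1^c\,Q^{-b},\qquad m_0\equiv m_1\equiv b\equiv c\equiv1\bmod4 .
\]
This is $g_0$ times a fourth power, and $f(\theta)=\theta^{m_0+5m_1+6c-4b}$. By Lemma~\ref{lem:ram}, $f$ is a tame three-point cover provided that
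\begin{equation}\label{eq:modseven}
m_0+5m_1+6c\equiv4b\pmod7 .
\end{equation}
Its inertia generator above $1$ is then a product of three $3$-cycles.

If $n\equiv3\bmod8$, take $c=-3$ and $b=(n-9)/2$. Choose $(m_0,m_1)$ among
\[
(1,1),\ (5,1),\ (9,1),\ (1,9),\ (5,9),\ (1,5),\ (5,5).
\]
These give all residues of $m_0+5m_1$ modulo $7$, so one of them satisfies \eqref{eq:modseven}. The type is $(m_0,m_1,n-m_0-m_1\mid3^3,b,b)$.

If $n\equiv5\bmod8$, take $c=1$ and $m_0=n-3-m_1$. Then \eqref{eq:modseven} becomes $m_1-b\equiv1-2n\bmod7$. For $n\ge21$ this has a solution with $1\le b\le9$ and $1\le m_1\le17$. For $n=13$, take $(b,m_1)=(5,1)$. The type is $(m_0,m_1,1^3\mid b,b,n-2b)$.

In both cases the orders have greatest common divisor $1$. Also, one fiber of $f$ consists of three points whose orders are not all equal. Suppose $f=g\circ h$ with both degrees greater than $1$. As in Lemma~\ref{lem:prim}, $g$ is ramified above $1$, and so $\deg h\le3$. Since $n$ is odd, $\deg h=3$. Being tame, $h$ has exactly two ramified points, both of index $3$. The three-point fiber of $f$ must then be a single fiber of $h$, so its orders are equal. This contradiction shows that $G_f$ is primitive.

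For $n=13$, the fiber $(5,5,3)$ supplies a $3$-cycle. For $n\ge19$ we use the theorem of Guralnick and Magaard \cite{GM}, in the form \cite[Theorem~4.13]{MP}. It says that a primitive group containing an element of order $3$ with at least $n/2$ fixed points lies between $A_m^r$ and $S_m\wr S_r$, acting on $r$-tuples of $l$-subsets, where $m\ge5$ and $1\leq l\le m/4$. Unless $r=l=1$, every element of order $3$ in such a group moves at least $15$ points. Ours moves $9$, so $G_f=A_n$. Finally, the poles give $\eps(f)=-\psi(3)=1$ in the first case, and $\eps(f)=-\psi(n-2b)=1$ in the second. This proves Proposition~\ref{prop:small}. \qed

\section{Symmetric groups and small degrees}\label{sec:rest}

\subsection{Proof of Theorem~\ref{thm:arith}(1)}
Let $p$ be odd. Lemma~\ref{lem:tri} applies if $p\nmid n(n-1)$, and if $n$ is odd and prime to $p$.

\subsubsection*{Even $n\equiv1\bmod p$}
If $p\ge5$, Lemma~\ref{lem:three} gives a $3$-map of type $(n-3,2,1\mid n)$, with group $S_n$. If $p=3$ and $n>10$, use Lemma~\ref{lem:tri}, with $a=n/2-3$ when $4\mid n$ and $a=n/2-6$ otherwise. For $(p,n)=(3,10)$, take
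\[
f=\frac{(x^3+x^2+x-1)(x-1)^2(x+1)^5}{(x^2-x-1)^5}=1+\frac{x^2(x^3+x^2-1)}{(x^2-x-1)^5}.
\]
Lemma~\ref{lem:ram} applies, and $G_f$ is generated by elements of cycle types $(5,5)$ and $(5,2,1^3)$. Neither could exchange two blocks of size $5$, and the presence of a $5$-cycle excludes blocks of size $2$. So $G_f$ is primitive and contains a transposition.

\subsubsection*{The case $p\mid n$, with $(p,n)\ne(3,6)$}
Take
\[
f=\frac{(x^2-2)(x-1)^{n-2}}{(x+1)^2x^{n-2}}\quad(p\ge5),\qquad f=\frac{x^{n-b}(x-1)^b}{(x+1)^{n-2}(x^2+1)}\quad(p=3),
\]
where $b\in\{2,5,8\}$ is congruent to $2-n$ modulo $9$. The first is a $4$-map by \eqref{eq:power}. The second is congruent to $(1-u^4)^{-1}$ modulo $u^6$, so it is also a $4$-map. By Lemma~\ref{lem:prim}, imprimitivity would give an involution $x\mapsto c-x$ preserving the divisor of $f$, and there is none. So $G_f=S_n$ by Theorem~\ref{thm:jones}. For $n=5$ we use the transposition coming from the poles.

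\subsubsection*{The case $(p,n)=(3,6)$}
Let $\lambda\in\F_9$ satisfy $\lambda^2+\lambda=1$. Then
\[
f=\frac{x^4(x-\lambda)^2}{(x-1)^4(x^2+(1+\lambda)x-1)}=1+\lambda u^4+\cdots
\]
is a $4$-map, and it is primitive for the same reason as above. The only primitive group of degree $6$ containing both cycle types $(4,2)$ and $(4,1,1)$ is $S_6$.

Conversely, suppose that $S_6$ is realized over $\F_3$. The cover has two geometrically nonisomorphic quotients of degree $6$, exchanged by the outer automorphism. Two inertia generators are odd, and all three have order prime to $3$. None is a transposition, since the total ramification would then be at most $1+3+4<10$. By the outer automorphism, none is a triple transposition. So two of them are $4$-cycles, and Riemann--Hurwitz forces the third to have type $(4,2)$ or $(5,1)$. The outer automorphism preserves these classes. After permuting the branch points, both quotients therefore have the form
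\[
\frac{x^{6-e}(x-\lambda)^e}{(x-1)^4R(x)}=1+O(u^4),\qquad\deg R=2,\quad\lambda\in\F_3,
\]
with the same $e\in\{1,2\}$. The coefficient of $u^3$ in $(1-\lambda u)^e(1-u)^{-4}$ must vanish, and $\lambda$ determines $R$. For $e=1$ this forces $\lambda=-1$, so the two quotients are isomorphic. For $e=2$ it forces $\lambda^2+\lambda=1$, which has no solution in $\F_3$. Both cases are impossible. \qed

\subsection{Proof of Theorem~\ref{thm:arith}(3)}
Let $5\le n\le12$.

\subsubsection*{Characteristic $2$}
For $n=5$ and $10$, use \eqref{eq:ell}. The function $g_1g_2g_3^2$ has type $(5\mid3,1,1)$, and the choice $n=10$, $m=3$ gives type $(3,7\mid7,3)$. For $n=6,7,11$, use \eqref{eq:f4} with types $(5,1\mid3,3)$ and $(1,1,n-2\mid n)$. For $n=12$, use \eqref{eq:four}. For $n=9$, take the $5$-map
\[
f=P_2^3/(x^7Q)=1+u^5+\cdots,
\]
in the notation of \S\ref{ss:chartwo}. All of these are defined over $\F_2$ and have group $A_n$.

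For $n=8$, take $P_2\,(x+\omega)^5/(x^5(x+\omega^2)^3)$. It differs from $f^3$ by an eighth power, so it is a $5$-map over $\F_4$. Its group is $A_8$, and its poles show that its sign over $\F_4$ is $1$.

\subsubsection*{Odd characteristic}
Lemma~\ref{lem:tri} applies with $a=1$ or $2$, or with $a=3$ for $(p,n)=(7,8)$ and $a=5$ for $(11,12)$, except for the pairs
\[
(5,6),\ (5,10),\ (7,7),\ (11,11),\ (3,12),\ (3,10),\ (3,9),\ (3,6)
\]
and the excluded pair $(5,5)$.

For $(5,6)$, Lemma~\ref{lem:three} gives a $3$-map of type $(3,3\mid4,2)$ over $\F_{25}$, with sign $1$. For $(5,10)$, use the $3$-map of \S\ref{ss:evendiv}. For $(7,7)$ and $(11,11)$, use \S\ref{ss:odddiv} with the triples $(1,2,4)$ and $(1,3,7)$; a transitive group of degree $7$ containing a $5$-cycle contains $A_7$. For $(3,12)$, use the first row of the table in \S\ref{ss:three}. For $(3,10)$, use the $5$-map
\[
\frac{(x^2-x-1)^5}{x^7(x^3+x^2-x+1)}=1+u^5+\cdots .
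\]
For $(3,9)$, take
\[
f=\frac{(x+1)(x^2+x-1)^4}{(x-1)^2}=1+\frac{x(x^2-x-1)(x^3-x-1)^2}{(x-1)^2}.
\]
Lemma~\ref{lem:ram} applies. The poles supply a $7$-cycle and a transposition, so $G_f=S_9$. The inertia generator above $1$ is a triple transposition, and we conclude by Lemma~\ref{lem:double}.

For $(3,6)$ we use $A_6\cong\PSL_2(9)$ and a projective trinomial, in the manner of Abhyankar and Serre \cite{Abh}. The example was suggested by the triangle group $(2,5,8)$ in Takeuchi's list \cite{Tak}. Let $G$ be the Galois group over $\F_9(t)$ of
\[
\Phi=Z^{10}+t^5Z+t^5(1-t).
\]
On the roots, $Z\mapsto Z^9$ agrees with a M\"obius transformation. So their cross-ratios lie in $\F_9$, and $G\subset\PGL_2(9)$. As $\Phi-Z\Phi'=t^5(1-t)$, the splitting field is unramified outside $\{0,1,\infty\}$.

At $t=0$, the substitution $Z=t^{1/2}z$ gives the separable reduction $z^{10}+1$. At $t=\infty$, the substitution $Z=t^{3/5}z$ gives $z^{10}-1$. The inertia groups there have orders $2$ and $5$. At $t=1$ we have
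\[
\Phi(z-t)=z^{10}-tz^9+t^5(1-t^4)z+t^5(t-1)^2(t^3-t^2+1).
\]
The Newton polygon gives ramification indices $8,1,1$. So the cover is tame, and its geometric group contains elements of orders $8$ and $5$. This group is therefore all of $\PGL_2(9)$.

The double cover corresponding to $\PSL_2(9)$ is unramified at $\infty$, so it is branched at $0$ and $1$. The decomposition group at $\infty$ is generated by inertia and a Frobenius element which acts on the roots of $z^{10}-1$ by inversion. An involution in $\PGL_2(9)$ with a fixed point lies in $\PSL_2(9)$, because $-1$ is a square in $\F_9$. So $\infty$ splits in the double cover. The argument of Lemma~\ref{lem:double} now realizes $A_6$ over $\F_9$. \qed

\subsection{Finishing the Proof}
Theorem~\ref{thm:arith}(2) is the union of Propositions~\ref{prop:large}, \ref{prop:medium}, and~\ref{prop:small}. Theorem~\ref{thm:arith} gives all the existence statements in Theorem~\ref{thm:geom}. In characteristic $2$, a finite quotient of $\pi_1^t(X)$ is generated by elements of odd order, so it is not $S_n$. In characteristic $5$, the group $A_5$ is excluded because some inertia generator would have order $5$, as noted in Remark~\ref{rmk:small}. \qed

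\end{document}
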